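# The centre of the small quantum group and the Springer correspondence

Claude

*Autonomous unpublished manuscript*

Throughout, $\mathfrak g$ is a complex simple Lie algebra of rank $r$ and Coxeter number $h$, and $G$ is the corresponding simply connected group. We fix a maximal torus and a Borel subgroup $T\subset B$, and write $\mathfrak t$ for the Lie algebra of $T$ and $W$ for the Weyl group. Fundamental weights $\omega_i$ are numbered as in Bourbaki. Let $S=\mathbb C[\mathfrak g]$ and let $\mathfrak m\subset S$ be the ideal of $0$. Let $\ell>h$ be odd and prime to the index of connection and to the bad primes. Let $Z$ be the centre of the principal block of the small quantum group of $\mathfrak g$ at a primitive $\ell$-th root of $1$. This is a finite dimensional $G$-module, and it is an open problem to compute it.

One approach uses the affine Springer fibre whose components are described by Lusztig in [L2]. The cohomology of that fibre, for the dual group, supplies $(h+1)^r$ independent $G$-invariant elements of $Z$; see [BBASV], [BAL]. The published information on the rest of $Z$ comes from computations in small rank. Nontrivial $G$-modules were found in type $B_2$ in [LQ2] and in types $G_2,B_3,C_3$ in [HV]. It is conjectured in [LQ1] that none occur in type $A$, and in [HV] that the dimension of any irreducible nontrivial one is divisible by $h+1$.

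Here we construct such modules in arbitrary rank from the Springer correspondence. For an irreducible $W$-module $E$, let $(\mathcal O_E,\mathcal L_E)$ be the corresponding nilpotent orbit and local system, the unit representation going to the regular orbit. Let $d_E$ be the dimension of the Springer fibre at a point of $\mathcal O_E$. Let $M_E$ be the space of regular sections over $\mathcal O_E$ of the flat vector bundle defined by $\mathcal L_E$. It is a finitely generated $S$-module, and
$$N_E=M_E/\mathfrak mM_E$$
is the $G$-module of its minimal generators.

**Theorem.** (a) *As a $G$-module, $Z$ contains $\bigoplus_E(N_E^*)^{\oplus\dim E}$.*

(b) *More precisely, there are a grading $Z=\bigoplus_{p\ge0}Z^p$ and quotients $\bar Z^p$ of $(Z^p)^*$ with the following properties. The $G$-modules $\bar Z^p$ and $(Z^p)^*$ have the same set of irreducible constituents. The group $W$ acts on $\bar Z^p$, commuting with $G$, and*
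$$\mathrm{Hom}_W(E,\bar Z^p)=0\quad(p<d_E),\qquad \mathrm{Hom}_W(E,\bar Z^{d_E})\cong N_E.$$

(c) *The irreducible $G$-modules with the following highest weights occur in $Z$.*

| Type | Highest weights | Dimensions |
|---|---|---|
| $B_n$, $n\ge2$ | $\omega_k$ with $3k\le 2n$ | $\binom{2n+1}{k}$ |
| $C_n$, $n\ge2$ | $\omega_k$ with $k$ even | $\binom{2n}{k}-\binom{2n}{k-2}$ |
| $D_n$, $n\ge4$ | $\omega_k$ with $k$ even, $3k<2n$ | $\binom{2n}{k}$ |
| $G_2$ | $\omega_1$ | $7$ |
| $F_4$ | $\omega_4,\omega_1,\omega_3$ | $26,\ 52,\ 273$ |
| $E_6$ | $\omega_2,\omega_4$ | $78,\ 2925$ |
| $E_7$ | $\omega_1,\omega_3$ | $133,\ 8645$ |
| $E_8$ | $\omega_8,\omega_1,\omega_7,\omega_2,\omega_6$ | $248,\ 3875,\ 30380,\ 147250,\ 2450240$ |

It follows that the centre detects which nilpotent orbit closures are normal, and that the conjecture in [HV] is false. See Section 8, where singular blocks are also treated.

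The theorem falls short of a computation of $Z$. It is exact for the pieces named in (b), but for $Z$ as a whole it is only a lower bound.

**2.** For a parabolic subgroup $P\supset B$, let $\mathfrak p$ be its Lie algebra, $\mathfrak n$ the nilradical of $\mathfrak p$, and $W_P$ the corresponding subgroup of $W$. We set
$$X_P=G\times_P\mathfrak n,\qquad Y_P=G\times_P\mathfrak p,\qquad X=X_B,\qquad Y=Y_B,\qquad 2\nu=\dim X.$$
Tangent sheaves are denoted by $\Theta$. Define
$$Z_P=\bigoplus_{i+j+k=0}H^i(X_P,\Lambda^j\Theta)^k,$$
where $k$ is the grading by dilations in which functions linear along the fibres have degree $2$. Let $Z_P^p$ be the sum of the terms with $j-i=2p$.

By [BL] we have $Z\cong Z_B$. By [LQ2], $Z_P$ is the centre of a block whose singularity is $W_P$. For compatibility with the $G$-action see [LQ3]. We set $Z^p=Z_B^p$. Nothing else about quantum groups enters the proof of the theorem.

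We shall use mixed Hodge modules [Sa]; they were applied to the Grothendieck–Springer resolution in a related way in [G]. For a bounded complex $M$ of mixed Hodge modules on $\mathfrak g$ we put
$$D^p(M)=R\Gamma(\mathfrak g,\mathrm{gr}^F_{-p}\mathrm{DR}(M))[p].$$
This is an exact functor with values in the derived category of $S$-modules. It has the following properties.

(a) *If $V$ is smooth and $f:V\to\mathfrak g$ is proper, then $D^p(f_*\mathbb Q)=R\Gamma(V,\Omega^p)$, compatibly with pull-back maps.*

(b) $D^p(M(-d)[-2d])=D^{p-d}(M)[-d]$.

(c) *If $M[n]$ is a mixed Hodge module, then $H^iD^p(M)=0$ for $i+p>n$.*

Let $\mu_P:Y_P\to\mathfrak g$ and $\pi:X\to\mathfrak g$ be the natural maps, and let $\mu=\mu_B$. We recall some facts from [BM]. The map $\mu_P$ is small. Hence $W$ acts on $\mu_*\mathbb Q$, and $\mu_{P*}\mathbb Q$ is the summand of $W_P$-invariants. By restriction to the nilpotent cone, $W$ acts on $\pi_*\mathbb Q$. The map $\pi$ is semismall, and

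(d) $\quad\pi_*\mathbb Q=\bigoplus_E E\otimes IC_E(-d_E)[-2d_E].$

Here $IC_E$ is normalized to restrict on $\mathcal O_E$ to $\mathcal L_E$, in degree $0$ and of Hodge type $(0,0)$. (The representations involved are defined over $\mathbb Q$.) All these maps and decompositions are compatible with $G$, since a morphism of intersection complexes is determined by its restriction to a dense open set. In particular $W$ acts on $H^i(Y,\Omega^p)$ and $H^i(X,\Omega^p)$, commuting with $S$ and $G$.

By (c) we have $H^i(X,\Omega^q)=0$ for $i+q>2\nu$. The symplectic form of $X$ identifies $\Omega^p$ with $\Omega^{2\nu-p}$. We obtain the following known statement, see [K].

(e) $\quad H^i(X,\Omega^p)=0$ *for* $i>p$.

**Lemma 3.** *Let $\mathcal H^p=H^p(Y,\Omega^p)$, viewed as a module over $S\otimes\mathbb C[\mathfrak t]$ by means of $\mu$ and the natural map $f:Y\to\mathfrak t$.*

(a) *We have $H^i(Y_P,\Omega^p)=0$ for $i>p$, and $H^p(Y_P,\Omega^p)=(\mathcal H^p)^{W_P}$.*

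(b) *Restriction of forms induces a $W$-equivariant isomorphism $\mathcal H^p/\mathfrak t^*\mathcal H^p\cong H^p(X,\Omega^p)$.*

The map $f$ is smooth and $f^{-1}(0)=X$. If $\Omega_f^p$ is the sheaf of relative forms, we therefore have
$$R\Gamma(Y,\Omega_f^p)\otimes^L_{\mathbb C[\mathfrak t]}\mathbb C=R\Gamma(X,\Omega^p).$$
The groups $H^i(Y,\Omega_f^p)$ are finitely generated $S$-modules. So their grading by dilations is bounded below, and Nakayama's lemma applies to the action of $\mathfrak t^*$. Looking at the highest nonzero group and using 2(e), we find that $H^i(Y,\Omega_f^p)=0$ for $i>p$ and that
$$H^p(Y,\Omega_f^p)/\mathfrak t^*H^p(Y,\Omega_f^p)=H^p(X,\Omega^p).$$

The kernel of $\Omega^p_Y\to\Omega_f^p$ is filtered by the sheaves $\Lambda^a\mathfrak t^*\otimes\Omega_f^{p-a}$ with $a\ge1$. These have no cohomology in degrees $\ge p$. Hence $H^i(Y,\Omega^p)=H^i(Y,\Omega_f^p)$ for $i\ge p$. This proves (a) for $P=B$ and gives the isomorphism in (b).

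The restriction map is obtained by applying $D^p$ to the $W$-equivariant map $\mu_*\mathbb Q\to\pi_*\mathbb Q$, so it is $W$-equivariant. Finally, (a) for general $P$ follows by applying $D^p$ to $\mu_{P*}\mathbb Q=(\mu_*\mathbb Q)^{W_P}$. The lemma is proved.

**Lemma 4.** *The $G$-module $Z_P^p$ is dual to $H^p(Y_P,\Omega^p)/\mathfrak mH^p(Y_P,\Omega^p)$.*

The idea is the linear Koszul duality of [MR], [R] between $X_P$ and the derived fibre of $\mu_P$ at $0$. We give a direct argument.

For a complex $M$ of $P$-modules, write $\mathbf R(M)=R\Gamma(G/P,G\times_PM)$. For a finite dimensional complex $V$ of $P$-modules, consider the graded symmetric algebra
$$\Pi(V)=\mathrm{Sym}\bigl(V^*\oplus V[-1]\oplus\mathfrak g[-1]\oplus\mathfrak p\bigr).$$
For $\xi\in\mathfrak p$, let $a(\xi)\in V^*\otimes V[-1]$ be the tensor giving the action of $\xi$ on $V$. It is a cycle of degree $1$. We give $\Pi(V)$ the differential which

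- agrees with the given one on $V^*\oplus V[-1]$;
- is zero on $\mathfrak g[-1]$;
- takes $\xi\in\mathfrak p$ to $\xi-a(\xi)$, where the first term lies in $\mathfrak g[-1]$.

This differential preserves two further gradings. The *order* of a monomial is its number of factors from $V[-1]$, $\mathfrak g[-1]$ and $\mathfrak p$. Its *weight* is the number of factors from $V^*$ minus the number from $V[-1]$. The part of given order and weight is finite dimensional.

Suppose first that $V$ is a module placed in degree $0$. The tangent bundle of $G\times_PV$ is the cokernel of the map of bundles $\mathfrak p\to\mathfrak g\oplus V$ given at $v$ by $\xi\mapsto(\xi,-\xi v)$. This map is injective on fibres. The standard resolution of the exterior powers of a quotient bundle now gives the following.

(a) *The part of order $j$ of $\mathbf R\Pi(V)$ is $R\Gamma(G\times_PV,\Lambda^j\Theta)[-j]$.*

Next let $V'=(\mathfrak g/\mathfrak p)[-1]$. By the Killing form, $V'^*=\mathfrak n[1]$ and $V'[-1]=\mathfrak n^*[-2]$. Thus $\Pi(V')$ and $\Pi(\mathfrak n)$ have the same generators, with the same parities. The action on $\mathfrak n^*$ is minus the transpose of the action on $\mathfrak n$. So the two differentials agree, after multiplying the generators in $\mathfrak n$ by a sign.

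An element of $\Pi(\mathfrak n)$ of degree $s$, order $j$ and weight $w$ has degree $s+2w$ and order $j+w$ in $\Pi(V')$. In the definition of $Z_P$ we have $k=2w$. The equation $i+j+k=0$ then gives $j+w=(j-i)/2$. Using (a) for $\mathfrak n$ we deduce:

(b) *$Z_P^p$ is the part of order $p$ of $H^0\mathbf R\Pi(V')$.*

Now let $V$ be the complex $\mathfrak p\hookrightarrow\mathfrak g$ in degrees $0,1$. The projection $u:V\to V'$ is a quasi-isomorphism. Let
$$\Pi'=\mathrm{Sym}\bigl(V^*\oplus V'[-1]\oplus\mathfrak g[-1]\oplus\mathfrak p\bigr),$$
with differential defined as before, using in place of $a(\xi)$ the tensor of $u\xi=\xi u:V\to V'$. Then $u$ and its transpose define maps of complexes
$$\Pi(V)\to\Pi'\leftarrow\Pi(V')$$
which preserve order and weight. Filter all three complexes by the number of factors from the last summand $\mathfrak p$. The induced maps of associated graded complexes are symmetric powers of quasi-isomorphisms. Hence:

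(c) *In (b) one may replace $V'$ by $V$.*

Let $J\subset\Pi(V)$ be the ideal generated by the subcomplex $\mathfrak g[-2]$ of $V[-1]$. The quotient $\Pi(V)/J$ is the tensor product over $S$ of $\Pi(\mathfrak p)$ with the Koszul resolution of $S/\mathfrak m=\mathbb C$. By (a), the part of order $p$ of $\mathbf R(\Pi(V)/J)$ is
$$C_p=R\Gamma(Y_P,\Lambda^p\Theta)[-p]\otimes^L_S\mathbb C.$$
Similarly, the part of order $p$ of $\mathbf R(J^a/J^{a+1})$ is $C_{p-a}\otimes\mathrm{Sym}^a(\mathfrak g)[-2a]$. It is zero for $a>p$.

The map $\mu_P$ is proper, $\dim Y_P=\dim\mathfrak g$, and the canonical bundle of $Y_P$ is $G$-equivariantly trivial. By Grothendieck duality, $C_p$ is therefore dual to
$$R\Gamma(Y_P,\Omega^p)[p]\otimes^L_S\mathbb C.$$
By 3(a) this complex has no cohomology in positive degrees, and its $H^0$ is $H^p(Y_P,\Omega^p)\otimes_S\mathbb C$. Hence $C_p$ has no cohomology in negative degrees, and $H^0C_p$ is the dual of this space.

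It follows that $\mathbf R(J)$ has no cohomology in degrees $<2$. Thus $H^0\mathbf R\Pi(V)=\bigoplus_pH^0C_p$. Together with (c), this proves the lemma.

**5.** We show:

(a) *$D^p(IC_E)=0$ for $p<0$, and $D^0(IC_E)=M_E$, placed in degree $0$.*

Let $e\in\mathcal O_E$, and let $A(e)$ be the component group of its centralizer in the adjoint group. Let $\tilde{\mathcal O}\to\mathcal O_E$ be the corresponding Galois covering. The variety $\mathcal V=\mathrm{Spec}\,\mathbb C[\tilde{\mathcal O}]$ is finite over the closure of $\mathcal O_E$ and has rational singularities [Br, §6]. Choose a resolution $\hat{\mathcal V}\to\mathcal V$.

By the decomposition theorem, the direct image of $\mathbb Q$ from $\hat{\mathcal V}$ to $\mathfrak g$ has the form $I\oplus I'$. Here $I$ is the direct image of the intersection complex of $\mathcal V$, and $I'$ is supported on a proper closed subset of $\overline{\mathcal O}_E$. By 2(a) we have $D^p(I\oplus I')=0$ for $p<0$, and
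$$D^0(I\oplus I')=R\Gamma(\hat{\mathcal V},\Omega^0)=\mathbb C[\tilde{\mathcal O}].$$
This module is torsion free over $\overline{\mathcal O}_E$. Hence $D^0(I')=0$ and $D^0(I)=\mathbb C[\tilde{\mathcal O}]$.

The last identification is the canonical one over $\mathcal O_E$. Since the modules are torsion free, it commutes with $G\times A(e)$. Taking the multiplicity space of the representation of $A(e)$ which defines $\mathcal L_E$, we get (a).

Applying $D^p$ to 2(d) and using 2(b), we obtain
$$H^p(X,\Omega^p)=\bigoplus_EE\otimes H^{p-d_E}D^{p-d_E}(IC_E).$$
By (a), the term indexed by $E$ is zero if $p<d_E$ and is $E\otimes M_E$ if $p=d_E$. We set
$$\bar Z^p=H^p(X,\Omega^p)\otimes_S\mathbb C.$$
The two displayed formulas in part (b) of the theorem follow.

By Lemma 4 we have $(Z^p)^*=\mathcal H^p\otimes_S\mathbb C$. By 3(b), $\bar Z^p$ is the quotient of $(Z^p)^*$ by $\mathfrak t^*(Z^p)^*$. Now $\mathfrak t^*$ commutes with $G$ and acts nilpotently on the finite dimensional graded space $(Z^p)^*$. So $(Z^p)^*$ is filtered by quotients of the $G$-modules $\mathrm{Sym}^a(\mathfrak t^*)\otimes\bar Z^p$. Hence it has the same irreducible constituents as $\bar Z^p$. This proves part (b).

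By 3(a) and Lemma 4 we have $(Z_P^p)^*=((Z^p)^*)^{W_P}$, which maps onto $(\bar Z^p)^{W_P}$. Hence:

(b) *The $G$-module $Z_P^p$ contains $\bigoplus_{E;\,d_E=p}(N_E^*)^{\oplus\dim E^{W_P}}$.*

For $P=B$ this gives part (a) of the theorem.

**6.** To prove part (c) we must exhibit generators of the modules $M_E$. We do so by lifting local systems to representations of a Levi subgroup, an idea due to Sommers [So2].

Let $e\ne0$ be nilpotent, with orbit $\mathcal O$ and centralizer $G_e$. Let $\tau$ be the cocharacter coming from an $\mathfrak{sl}_2$-triple through $e$; we may assume that it is a dominant cocharacter of $T$. Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the grading defined by $\tau$, so that $e\in\mathfrak g_2$. Let $Q\supset L$ be the connected subgroups with Lie algebras $\mathfrak g_{\ge0}\supset\mathfrak g_0$.

We recall that $Le$ is open in $\mathfrak g_2$, and that $G_e$ is the semidirect product of $L_e$ with a connected subgroup of the unipotent radical of $Q$. Moreover $\hat{\mathcal O}=G\times_Q\mathfrak g_{\ge2}$ is a resolution of $\overline{\mathcal O}$ containing $\mathcal O$ as an open subset.

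In this section we assume:

$(*)$ *Exactly one simple root $\alpha_i$ is nontrivial on $\tau$, the weight $\omega_i$ lies in the root lattice, and $A(e)$ has exactly two characters of degree one.*

The character group of $L$, and that of $Q$, is then $\mathbb Z\omega_i$. We show:

(a) *The restriction of $\omega_i$ to $L_e$ has order $2$.*

The variety $L/L_e$ is open in a vector space, so every line bundle on it is trivial. A nowhere vanishing section of an $L$-equivariant line bundle on $L/L_e$ is an eigenvector for $L$. Thus every character of $L_e$ extends to $L$, and the character group of $L_e$ is generated by $\omega_i$.

The function $x\mapsto\det(\mathrm{ad}(x)^2:\mathfrak g_{-2}\to\mathfrak g_2)$ on $\mathfrak g_2$ is a nonconstant semi-invariant which does not vanish at $e$. So some nonzero multiple of $\omega_i$ is trivial on $L_e$, and the character group of $L_e$ is finite. Since $\omega_i$ is trivial on the centre of $G$, this group is the character group of $A(e)$. This proves (a).

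Now let $\sigma$ be an irreducible $L$-module such that

- the highest weight of $\sigma$ is dominant for $G$;
- $\det\sigma=\omega_i$;
- the identity component of $L_e$ acts trivially on $\sigma$.

By (a), $\sigma=\omega_i$ is an example. Let $k\ge1$ be such that $\Lambda^k\sigma$ is irreducible, with highest weight $\lambda$ dominant for $G$. We view $\sigma$ as a $Q$-module. Let $\mathcal E$ be the pull-back of $G\times_Q\sigma^*$ to $\hat{\mathcal O}$. By the Borel–Weil theorem, $\mathcal E$ and $\Lambda^k\mathcal E$ are generated by sections coming from $G/Q$. Their restrictions to $\mathcal O$ are flat bundles. We show:

(b) *Every section of $\Lambda^k\mathcal E$ over $\mathcal O$ extends to $\hat{\mathcal O}$.*

Let $\mathcal O'=G/G_e^0$. On $\mathcal O'$ the bundle $\mathcal E$ is canonically trivial, with fibre $\sigma^*$. Let $D\subset\hat{\mathcal O}-\mathcal O$ be an irreducible divisor of $\hat{\mathcal O}$, with local ring $R$ and normalized valuation $v$. Extend $v$ to the function field of $\mathcal O'$, and let $R'$ be the ring of the extended valuation.

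Regular functions on $\mathcal O'$ are integral over $S$, so they lie in $R'$. Therefore any section of $\Lambda^k\mathcal E$ over $\mathcal O$ lies in $R'\otimes\Lambda^k\sigma^*$. Since $\mathcal E$ is generated by global sections, we also have an inclusion of lattices
$$\mathcal E\otimes R'\subset R'\otimes\sigma^*.$$
Let $a_1,a_2,\dots\ge0$ be the valuations of its elementary divisors.

By (a), the square of the determinant of the trivialization descends to a $G$-invariant section of $(\det\mathcal E)^{-2}$ over $\mathcal O$. This section vanishes to order $2\sum a_j\ge0$ along $D$. As $D$ is arbitrary, the section is regular on $\hat{\mathcal O}$. It is therefore given by a polynomial $\phi$ on $\mathfrak g_{\ge2}$ with
$$\phi(qx)=\omega_i(q)^2\phi(x)\quad(q\in Q),\qquad\phi(e)\ne0.$$

Each irreducible factor of $\phi$ is a semi-invariant with character $m\omega_i$. We have $m>0$, since $\tau$ has positive weights on $\mathfrak g_{\ge2}$. The factor does not vanish at $e$, so $m$ is even by (a). Hence $\phi$ is irreducible, and $\sum a_j\le1/2$.

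It follows that, in an $R$-basis of $\Lambda^k\mathcal E\otimes R$, every element of $R'\otimes\Lambda^k\sigma^*$ has coordinates of valuation $\ge-1/2$. For a section defined over $\mathcal O$ these valuations are integers, hence are $\ge0$. So the section has no pole along $D$. Since $\hat{\mathcal O}$ is smooth, (b) follows.

From (b) we see that
$$H^0(\mathcal O,\Lambda^k\mathcal E)=\bigoplus_{a\ge0}H^0\bigl(G/Q,\,G\times_Q(\mathrm{Sym}^a(\mathfrak g_{\ge2}^*)\otimes\Lambda^k\sigma^*)\bigr).$$
This is a graded $S$-module. Its part of degree $0$ is $V_\lambda^*$, where $V_\lambda$ is the irreducible $G$-module of highest weight $\lambda$. In particular $V_\lambda^*$ consists of minimal generators.

The $G_e$-module $\Lambda^k\sigma^*$ is irreducible. Indeed, $\tau$ acts on it by scalars. So a decomposition into $G_e$-submodules is compatible with dilations, and gives a decomposition of the graded $G$-module above. Each summand is nonzero in degree $0$, because the sections of degree $0$ generate the bundle. As $V_\lambda^*$ is irreducible, there is only one summand.

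Combining this with part (a) of the theorem, we obtain:

(c) *The local system on $\mathcal O$ defined by $\Lambda^k\sigma^*$ is irreducible. If it occurs in the Springer correspondence, then $V_\lambda$ occurs in $Z$.*

**7.** We now prove part (c) of the theorem. For weighted Dynkin diagrams and the groups $A(e)$ we refer to [C, §13.1].

In the classical types we take $\sigma=\omega_k$ and apply 6(c) to $\sigma$ itself, with $e$ chosen as follows.

- In $\mathfrak{sp}_{2n}$, $e$ has Jordan type $(2^k,1^{2n-2k})$, with $k$ even.
- In $\mathfrak{so}_N$, $e$ has Jordan type $(3^k,1^{N-3k})$, with $3k<N$, and with $k$ even if $N$ is even.

In each case the only nonzero label is at the node $k$, the weight $\omega_k$ is in the root lattice, and $A(e)=\mathbb Z/2$. Thus $(*)$ holds.

The resulting local system is equivariant for the adjoint group. By [L1], such a local system can fail to occur in the Springer correspondence only if the closure of its orbit contains the cuspidal orbit of a Levi subalgebra other than a torus. For the adjoint groups in question, these cuspidal orbits have Jordan blocks $2,4,\dots,2d$ or $1,3,\dots,2d-1$, with $d\ge3$. Our elements satisfy $e^3=0$ in the natural representation, so this does not happen. The first three rows of the table follow.

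For an adjoint group of exceptional type, every irreducible equivariant local system on a nilpotent orbit occurs in the Springer correspondence, with three exceptions [C, §13.3]. The exceptions are the sign representations of $A(e)=S_3,S_4,S_5$ on the orbits $G_2(a_1),F_4(a_3),E_8(a_7)$.

The following orbits satisfy $(*)$, with $A(e)$ equal to $S_2$ or $S_3$, and are not among the exceptions.

| $\mathfrak g$ | $F_4$ | $E_6$ | $E_6$ | $E_7$ | $E_7$ | $E_8$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| Orbit | $A_2$ | $A_2$ | $D_4(a_1)$ | $A_2$ | $D_4(a_1)$ | $2A_2$ | $D_4(a_1)+A_2$ |
| Node $i$ | $1$ | $2$ | $4$ | $1$ | $3$ | $1$ | $2$ |

Taking $\sigma=\omega_i$ in 6(c), we see that $V_{\omega_i}$ occurs in $Z$.

The three orbits $G_2(a_1),F_4(a_3),E_8(a_7)$ also satisfy $(*)$, with $i=2,2,5$ respectively, and for them $L_e$ is finite. We take for $\sigma$ the irreducible $L$-module of highest weight $\omega_1,\omega_4,\omega_8$ respectively. Its weights are
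$$\begin{aligned}
G_2:&\quad \omega_1,\ \ \omega_2-\omega_1;\\
F_4:&\quad \omega_4,\ \ \omega_3-\omega_4,\ \ \omega_2-\omega_3;\\
E_8:&\quad \omega_8,\ \ \omega_7-\omega_8,\ \ \omega_6-\omega_7,\ \ \omega_5-\omega_6.
\end{aligned}$$
Thus $\det\sigma=\omega_i$. The modules $\Lambda^k\sigma$ with $1\le k<\dim\sigma$ are irreducible. Their highest weights are $\omega_1$ for $G_2$, $\omega_4,\omega_3$ for $F_4$, and $\omega_8,\omega_7,\omega_6$ for $E_8$.

The corresponding local systems are irreducible by 6(c) and have rank $>1$. So they are not given by the sign representation, and 6(c) applies to each of them. This completes the proof of the theorem.

**8.** Let $\mathcal O$ be a nilpotent orbit, and let $E$ correspond to the constant local system on $\mathcal O$. Then $M_E=\mathbb C[\mathcal O]$ is the coordinate ring of the normalization of $\overline{\mathcal O}$. It is generated by $1$ as an $S$-module exactly when $\overline{\mathcal O}$ is normal, and its only invariants are the constants. From part (b) of the theorem we deduce:

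(a) *The closure of $\mathcal O$ is normal if and only if $G$ acts trivially on $\mathrm{Hom}_W(E,\bar Z^{d_E})$.*

So the conjecture of [LQ1] in type $A$ contains the normality theorem of [KP]. In any type, a description of $\bar Z^p$ as a $G\times W$-module decides the normality of every nilpotent orbit closure.

If $\mathcal L_E$ is not constant, then $M_E$ is nonzero and has no invariants. Hence 5(b) gives:

(b) *If $G$ acts trivially on $Z_P$, then for every $E$ with $E^{W_P}\ne0$ the local system $\mathcal L_E$ is constant and $\overline{\mathcal O}_E$ is normal.*

The blocks of the small quantum group correspond to the $W$-orbits on the weight lattice modulo $\ell$. Under our assumptions on $\ell$, the stabilizers are conjugate to groups $W_P$, and an element $w\in W$ has $\ell^{\dim\mathfrak t^w}$ fixed points [So1]. Summing 5(b) over the blocks and using Frobenius reciprocity, we obtain:

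(c) *The centre of the whole small quantum group contains $\bigoplus_E(N_E^*)^{\oplus m_E}$, where*
$$m_E=|W|^{-1}\sum_{w\in W}\mathrm{tr}(w,E)\,\ell^{\dim\mathfrak t^w}.$$

In type $C_4$ we have $h+1=9$, while $V_{\omega_4}$ has dimension $42$ and occurs in $Z$. Hence:

(d) *The conjecture of [HV], that $h+1$ divides the dimension of every nontrivial irreducible constituent of the centre, is false.*

All the modules in part (c) of the theorem are fundamental. In types $B_2$ and $G_2$ they are the only nontrivial constituents of $Z$, by the computations of [LQ2] and [HV]. One may ask whether every nontrivial constituent of $Z$ is fundamental. We have not proved this. In type $A$ no fundamental weight lies in the root lattice, so a positive answer would give the conjecture of [LQ1]. In types $C_n$ and $E_6$ it would show that our table is complete.
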